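\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The leading-order energy of the Kagome metamaterial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The effective energy of the Kagome metamaterial vanishes on all compressive conformal maps, so it cannot say which of these soft modes a load will select. That is decided by the leading-order energy, which has remained unknown because the lattice has infinitely many mechanisms. We show first that modulating a mechanism costs nothing: every compressive conformal map without critical points is a uniform limit of deformations whose spring energy is exactly zero. We then give the hinges a weak bending stiffness and forbid neighboring triangles to overlap. For the logarithmic bending law of discrete elastica theory, the rescaled energy $\Gamma$-converges to $8\int_\Omega\log(1/|f'|)\,dx$, restricted to holomorphic $f$ with $1/2\le|f'|\le1$. This holds for every relative scaling of hinge stiffness and cell size, and for perfectly rigid triangles. For quadratic torsional springs we obtain the analogous formula when $|f'|\ge0.96$. In both cases the minimum is attained by a herringbone pattern, while the familiar twisted pattern costs fifty percent more.
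\end{abstract}

\section{Introduction}

Homogenization assigns to a periodic lattice of springs a macroscopic elastic energy. Li and Kohn \cite{LK} established this for a class of lattices broad enough to contain the mechanism-based metamaterials, and they defined the \emph{soft modes} of a lattice as the zeros of this energy. In \cite{LK2} they identified the soft modes of the Kagome lattice: they are the holomorphic maps $f$ with $|f'|\le1$. A weakly loaded sample therefore has an infinite-dimensional family of responses among which the effective energy does not distinguish. The choice is made by the first nonvanishing term in the energy, however small that term may be. How to find it when there are many mechanisms, and for the Kagome lattice in particular, is posed as an open question in \cite[Section 1.1]{LK}. \emph{The purpose of this paper is to answer that question for the Kagome lattice, by computing the leading-order energy and the microstructure that attains it.}

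\subsection{Systems with one mechanism and systems with many}

The Rotating Squares metamaterial and its kirigami relatives have a single one-parameter mechanism. A soft mode determines the local value of the parameter, and its energy can be evaluated on the corresponding ansatz. The resulting models \cite{CCHR,ZNCTP} account for the bending of the hinges and for the straining of the panels caused by modulation. The second contribution is of order $\e^2$, where $\e$ is the cell size, and it involves the gradient of the parameter. Strain-gradient energies have been derived by $\Gamma$-convergence for linearly elastic lattices \cite{AS}; see \cite{EPT} for a recent discussion of the nonlinear kirigami problem.

For the Kagome lattice it is not clear what ansatz to use. The usual choice is the \emph{twisted} mechanism, in which the two families of triangles counter-rotate \cite{SSML}. But the same compression is produced by infinitely many other mechanisms, periodic or not \cite{KTTG,LK3}, and these have not been classified. Several competing patterns have been observed and simulated in perforated sheets with this geometry \cite{Shan}. A lower bound on the energy must deal with all mechanisms at once, and with the deformations that are merely close to being energy-free.

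The cost of modulation is also in question. Li and Kohn remark in \cite{LK2}, with a pointer to work of Tobasco, that it may be negligible for this lattice. They speculate that a load then simply selects the soft mode on which it does the most work. In a similar spirit, Konakovi\'c et al.\ \cite{Kon} use conformal maps whose scale factor varies by at most a factor of two to design Kagome linkages numerically. We know of no earlier proof that a general conformal map can be approximated by exact configurations of the planar linkage.

\subsection{Overview of the results and methods}

\noindent{\sc Modulation is free.}
Theorem \ref{thm:exact} says that each soft mode without critical points is a limit of deformations that move every triangle rigidly. The question raised in \cite{LK} about the best rate $\e^\alpha$ at which the energy of a soft mode tends to zero thus has an extreme answer for these modes: the energy can be made equal to zero. No strain-gradient term appears at any order.
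\medskip

\noindent{\sc The hinges select a herringbone.}
It follows that the leading-order energy is stored in the hinges. We add torsional springs of stiffness $\kappa_\e\to0$ with a bending law $h$, and we prohibit local interpenetration. After division by $\kappa_\e$, the limit is
\[
\int_\Omega h\big(2\arccos|f'|\big)\,dx,\qquad f\text{ holomorphic},\quad \tfrac12\le|f'|\le1 .
\]
Theorem \ref{thm:gamma} proves this in the whole range for $h=0$ and for $h(\psi)=4\log(1+\tan^2(\psi/2))$. The latter is the bending energy of the discrete elastica of Bobenko and Suris \cite{BS}, and it equals $\psi^2+O(\psi^4)$. Theorem \ref{thm:quad} proves it for $h(\psi)=\psi^2$ when $|f'|\ge0.96$, which allows hinge rotations of up to $32^\circ$. No relation between $\kappa_\e$ and $\e$ is assumed. The optimal pattern is the known two-by-one periodic mechanism that we call the \emph{herringbone}; it bends only two hinges in three. Theorem \ref{thm:select} shows that no other pattern is optimal for the logarithmic law when $|f'|^2>3/8$.
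\medskip

\noindent{\sc Methods.}
The lower bounds use no classification of mechanisms. They combine the weak continuity of the Jacobian, as in the translation method, with a sharp inequality between the area and the angles of an equilateral hexagon. The exact deformations are obtained by correcting a high-order approximate solution, a strategy that goes back to Strang \cite{Str}. The difficulty is that the linearization about a herringbone is not elliptic: it has curves of zero modes in the Brillouin zone. We show that it splits into Cauchy--Riemann parts and hyperbolic parts, and that a single Carleman weight controls them all.
\medskip

\noindent{\sc Organization.}
Section \ref{sec:setup} describes the model and states the theorems. Section \ref{sec:hex} treats a single hole, and Section \ref{sec:lower} deduces the lower bounds. Section \ref{sec:exact} constructs the energy-free deformations, using a linear estimate proved in the appendix. Section \ref{sec:end} lists what remains open.

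\section{Setting the stage}\label{sec:setup}

\subsection{The lattice, its energies, and the admissible deformations}

Identify $\R^2$ with $\C$ and put $\zeta=e^{i\pi/3}$. For $n=(m,\ell)\in\Z^2$ let $y_n=m+i\sqrt3\,\ell$, and let $T_n$ be the triangle with vertices $y_n\pm\frac12$ and $y_n+(-1)^{m+\ell}i\frac{\sqrt3}2$. These triangles form the Kagome lattice. When $m+\ell$ is odd there is a hexagonal \emph{hole} with center $y_n+i\frac{\sqrt3}2$. Its sides, taken counterclockwise, are the vectors $\zeta^0,\dots,\zeta^5$, and they belong to the triangles with indices
\begin{equation}\label{eq:nk}
n_0,\dots,n_5=(m,\ell),\ (m+1,\ell),\ (m+1,\ell+1),\ (m,\ell+1),\ (m-1,\ell+1),\ (m-1,\ell).
\end{equation}
The \emph{star} of a hole is its union with these six triangles.

Throughout, $\Omega$ is a bounded, simply connected Lipschitz domain. Scale the lattice by $\e$, and let $\mathcal H_\e$ be the set of holes whose stars meet $\Omega$. A \emph{deformation} $u$ assigns a point of $\C$ to each node of these stars. We extend it affinely to the triangles and, using a fixed choice of diagonals, piecewise affinely to the holes. It is then an element of $H^1(\Omega)$. We call $u$ \emph{energy-free} if it moves each triangle by an orientation-preserving rigid motion. The spring energy is
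\[
E^\e(u)=\e^2\sum_{[y,y']}\Big(\frac{|u(y)-u(y')|}{\e}-1\Big)^2,
\]
summed over the sides of the triangles. A diagonal of a hole is no longer than its perimeter, so
\begin{equation}\label{eq:coercive}
\int_\Omega|\nabla u|^2\,dx\le C\big(E^\e(u)+1\big).
\end{equation}

\begin{definition}\label{def:adm}
A deformation is \emph{admissible} if it preserves the orientation of every triangle and, for every $H\in\mathcal H_\e$,
\begin{enumerate}
\item[(a)] the image of $\partial H$ is a simple, counterclockwise polygon;
\item[(b)] at each corner of this polygon, its interior angle and the angles of the two adjacent triangles add up to at most $2\pi$.
\end{enumerate}
\end{definition}

These conditions exclude local interpenetration. Write the interior angles of the deformed hole, in order, as $2\pi/3-\psi^H_k$. A \emph{hinge law} is a continuous, even function $h:\R\to[0,\infty)$ with $h(0)=0$. As suggested in \cite[Section 1.2]{LK}, the bending energy is a sum over the corners of the holes:
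\[
B^\e(u)=\frac{\sqrt3}2\,\e^2\sum_{H\in\mathcal H_\e}\sum_{k=0}^5h(\psi^H_k).
\]
We call $h$ \emph{logarithmic} if
\[
h(\psi)=4\log\big(1+\tan^2(\psi/2)\big)=-8\log\cos(\psi/2)\qquad\text{for }|\psi|\le2\pi/3 .
\]
Neighboring triangles come into contact at $|\psi|=2\pi/3$, and the values of $h$ beyond this angle will not matter.

Fix any numbers $\kappa_\e\ge0$ with $\kappa_\e\to0$. The total energy is $E^\e+\kappa_\e B^\e$, and we study its rescaled version
\[
F^\e(u)=\kappa_\e^{-1}E^\e(u)+B^\e(u)\quad\text{if $u$ is admissible},\qquad F^\e(u)=\infty\quad\text{otherwise}.
\]
When $\kappa_\e=0$ the first term stands for the constraint $E^\e(u)=0$; this is the case of rigid triangles.

We shall use the following observation twice. Let $G^\e$ equal $\nabla u^\e|_{\e T_n}$ on the $\e\times\sqrt3\e$ rectangle centered at $\e y_n$. Then
\begin{equation}\label{eq:avg}
u^\e\rightharpoonup f\ \text{ in }H^1(\Omega)\quad\Longrightarrow\quad G^\e\rightharpoonup\nabla f\ \text{ in }L^2_{\rm loc}(\Omega).
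\end{equation}
Indeed, for $e\in\{1,\zeta\}$ the lines of springs parallel to $e$ consist of exactly one side of each triangle. So $G^\e e$ is a difference quotient of $u^\e$ along these lines, and summation by parts against a test function identifies its limit as $\partial_ef$.

\subsection{Statements of the theorems}

Let $\mathcal S$ be the set of holomorphic $f$ on $\Omega$ with $\frac12\le|f'|\le1$. Write $\Psi=2\arccos|f'|$, and set
\[
F(f)=\int_\Omega h(\Psi)\,dx\quad\text{if }f\in\mathcal S,\qquad F(f)=\infty\quad\text{otherwise}.
\]

\begin{theorem}\label{thm:exact}
Let $f$ be holomorphic on $\Omega$ with $0<|f'|\le1$. There are energy-free deformations $u^\e$ that converge to $f$ uniformly and weakly in $H^1(\Omega)$. If $f\in\mathcal S$ and $h$ is any hinge law, they can be chosen admissible and such that $B^\e(u^\e)\to F(f)$.
\end{theorem}

The first assertion does not involve hinges or admissibility. It applies as it stands to the model of \cite{LK,LK2}.

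\begin{theorem}\label{thm:gamma}
Let $h$ be zero or logarithmic. Then $F^\e$ $\Gamma$-converges to $F$ in the weak topology of $H^1(\Omega)$. That is, for every $f\in H^1(\Omega)$:
\begin{enumerate}
\item[(i)] $\liminf F^\e(u^\e)\ge F(f)$ whenever $u^\e\rightharpoonup f$;
\item[(ii)] $F^\e(u^\e)\to F(f)$ for some $u^\e\rightharpoonup f$.
\end{enumerate}
For the logarithmic law, $F(f)=8\int_\Omega\log(1/|f'|)\,dx$ on $\mathcal S$.
\end{theorem}

\begin{theorem}\label{thm:quad}
Let $h(\psi)=\psi^2$. Then (i) and (ii) hold for every $f\notin\mathcal S$, and for every $f\in\mathcal S$ with $|f'|\ge0.96$.
\end{theorem}

The \emph{herringbone} with angle $\Psi$ is the mechanism that rotates $T_{(m,\ell)}$ by $(-1)^m\Psi/2$. It compresses the plane by the factor $\cos(\Psi/2)$, and for each of its holes $\psi^H$ is a cyclic shift of
\begin{equation}\label{eq:herr}
\pm(\Psi,0,-\Psi,\Psi,0,-\Psi).
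\end{equation}
The twisted mechanism rotates $T_{(m,\ell)}$ by $(-1)^{m+\ell}\Psi/2$. It gives the same compression, but all six angles are $\pm\Psi$, so its bending energy is larger by the factor $3/2$.

\begin{theorem}\label{thm:select}
Let $h$ be logarithmic, and suppose $u^\e\rightharpoonup f\in\mathcal S$ and $F^\e(u^\e)\to F(f)$. Fix $\eta>0$. Then for all but $o(\e^{-2})$ of the holes centered in $\{|f'|^2>3/8\}$, the vector $\psi^H$ lies within $\eta$ of a cyclic shift of \eqref{eq:herr}, with $\Psi$ evaluated at the center of $H$.
\end{theorem}

\begin{corollary}\label{cor:load}
Let $h$ be zero or logarithmic, and let $\Lambda$ be a continuous real-linear functional on $H^1(\Omega)$ that vanishes on constants. Then $\inf(F^\e-\Lambda)\to\min_{\mathcal S}(F-\Lambda)$. Almost minimizers with mean zero converge weakly, along subsequences, to minimizers of $F-\Lambda$.
\end{corollary}

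Here $\Lambda$ is the work of a balanced system of body forces and tractions. The corollary follows from Theorem \ref{thm:gamma} by the usual argument, since \eqref{eq:coercive} and $F^\e(\mathrm{id})=0$ bound almost minimizers in $H^1(\Omega)$. For $h=0$ it says that an arbitrarily weak load selects a soft mode of maximal work. This proves the speculation of \cite{LK2} for the lattice without local interpenetration.

\section{The main ingredient: inequalities for a single hole}\label{sec:hex}

\subsection{Coordinates, and the area of a hole}

Let $\mathcal K$ be the compact set of $\psi\in[-2\pi/3,2\pi/3]^6$ that have the form $\psi_k=\phi_{k+1}-\phi_k$, $k\in\Z/6$, where the $\phi_k$ are real and the vectors $e_k=\zeta^ke^{i\phi_k}$ have sum zero. These vectors are the sides of an equilateral hexagon, whose signed area we call $A(\psi)$.

For $l\in\Z/3$ write $\phi_{2l}=\mu_l+\delta_l$ and $\phi_{2l+3}=\mu_l-\delta_l$. Thus $\delta=0$ means that the hexagon is centrally symmetric. In this section $\{l,m,n\}=\{0,1,2\}$. Put
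\[
\chi_l=\mu_{l+1}-\mu_{l+2},\qquad \tau_l=\frac\pi3+\chi_l,\qquad \Delta_l=\delta_m+\delta_n,
\]
\[
\sigma_l=\sin\delta_l,\qquad x_l=\cos\chi_l,\qquad v_l=1-\cos\Delta_l .
\]
The six angles $\psi_k$ are the numbers $\chi_l\pm\Delta_l$. Hence
\begin{equation}\label{eq:range}
\textstyle\sum\chi_l=0,\qquad|\chi_l|+|\Delta_l|\le2\pi/3 .
\end{equation}
Since $e_{2l}+e_{2l+3}=2i\sigma_l\zeta^{2l}e^{i\mu_l}$, the condition $\sum e_k=0$ reads $\sigma_0=\sigma_1e^{-i\tau_2}+\sigma_2e^{i\tau_1}$, and likewise after cyclic permutation. Therefore
\begin{equation}\label{eq:sines}
\sigma_l=\sigma_m\cos\tau_n+\sigma_n\cos\tau_m,\qquad\sigma_m\sin\tau_n=\sigma_n\sin\tau_m .
\end{equation}
In particular $D=\sigma_m\sigma_n\sin\tau_l$ does not depend on $l$. Define
\begin{equation}\label{eq:Q}
Q(\psi)=\frac14\Big(1+\sum_lx_l(1-v_l)\Big)+\frac D{\sqrt3}=\frac14+\frac18\sum_k\cos\psi_k+\frac D{\sqrt3}.
\end{equation}

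\begin{lemma}\label{lem:area}
On $\mathcal K$ we have $A+\frac{\sqrt3}2=2\sqrt3\,Q+\frac14\sum_k\sin\psi_k$.
\end{lemma}

\begin{proof}
Cutting the hexagon along a main diagonal gives
\begin{align*}
2A&=e_0\times e_1+e_1\times e_2+e_0\times e_2+e_3\times e_4+e_4\times e_5+e_3\times e_5\\
&=\textstyle\sum_ke_k\times e_{k+1}+(e_0+e_3)\times(e_2+e_5)=\sum_k\sin(\pi/3+\psi_k)+4D .
\end{align*}
Now expand the sines and compare with \eqref{eq:Q}.
\end{proof}

The terms $\sin\psi_k$ will cancel between adjacent holes, so that $Q$ averages to the macroscopic Jacobian. The relations \eqref{eq:range}--\eqref{eq:Q} are unchanged if we permute the indices $l$ or replace $\delta$ by $-\delta$. So are the inequalities to be proved in this section.

\begin{lemma}\label{lem:cases}
Using these symmetries we can arrange that $\chi_0\ge\chi_1\ge\chi_2$ and that one of the following holds:
\begin{enumerate}
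\item[(I)] $\tau_2>0$, \ $\delta_0\ge\delta_1\ge\delta_2\ge0$, \ and $\sigma_0\ge\sigma_1$;
\item[(II)] $\tau_2=-\rho\le0$, \ $\delta_0\ge0$, \ $\delta_1\ge-\delta_2\ge0$, \ and $\Delta_2\le\pi/3$.
\end{enumerate}
If $\tau_0<\pi$ and $\delta\ne0$, then $\delta_0,\delta_1>0$. In case (I) we have $v_0\le v_1\le v_2$, and in case (II) we have $v_0,v_1\le v_2\le\frac12$.
\end{lemma}

\begin{proof}
Order the $\chi_l$. By \eqref{eq:range} we have $|\tau_2|\le\pi/3$ and $|\tau_2|\le\tau_1\le2\pi/3$, as well as
\[
\textstyle|\delta_l|\le\frac12\sum|\Delta_m|\le\pi-\max|\chi_m| .
\]
Moreover $|\Delta_2|\le\pi/3$ if $\tau_2\le0$.

If $\tau_0=\pi$, then $\Delta_0=0$ and $\tau_1=-\tau_2$. So \eqref{eq:sines} gives $\sigma_0=0$, and $\delta_0=0$ because $|\delta_0|\le\pi/3$. Choosing $\delta_1\ge0$ puts us in case (II).

If $\tau_0<\pi$, then $\sin\tau_0$ and $\sin\tau_1$ are positive. By \eqref{eq:sines}, $\sigma_l=\lambda\sin\tau_l$ for some $\lambda$, which we may take nonnegative. If $\lambda=0$, every $\Delta_l$ is a multiple of $\pi$, hence zero, and $\delta=0$. If $\lambda>0$, then $\delta_l$ has the sign of $\sin\tau_l$ (and $\delta_2=0$ if $\tau_2=0$). Now use the fact that two nonnegative angles with sum less than $\pi$ are ordered as their sines are. When $\tau_2>0$ it gives $\sigma_0\ge\sigma_1\ge\sigma_2$ and then (I). When $\tau_2\le0$ we have $\delta_1<\pi/3$, $|\delta_2|\le2\pi/3$ and $\sigma_1\ge|\sigma_2|$, so it gives (II). The assertions about $v_l$ follow by comparing the $|\Delta_l|$.
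\end{proof}

\subsection{A sharp inequality for equilateral hexagons}

\begin{proposition}\label{prop:hex}
For every $\psi\in\mathcal K$,
\begin{equation}\label{eq:hex}
Q(\psi)\ge\Big(\prod_{k=0}^5\cos\frac{\psi_k}2\Big)^{1/2}.
\end{equation}
If equality holds and $Q>3/8$, then $\delta=0$.
\end{proposition}

\begin{proof}
{\sc Step 1: Reduction.} Normalize as in Lemma \ref{lem:cases}. Let $\Pi$ be the product in \eqref{eq:hex}, and put
\[
c_l=\cos\frac{\chi_l}2,\qquad t_l=\tan\frac{\chi_l}2,\qquad c=c_0c_1c_2,\qquad\eta_l=\frac{v_l}{2c_l^2},\qquad\omega=\frac{c_2}{c_0c_1}.
\]
Since $\cos\frac{\chi_l+\Delta_l}2\cos\frac{\chi_l-\Delta_l}2=c_l^2(1-\eta_l)$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
\sqrt\Pi=c\sqrt{(1-\eta_0)(1-\eta_1)(1-\eta_2)}\le\frac c2\big[(1-\eta_0)(1-\eta_1)+(1-\eta_2)\big].
\end{equation}
The relation $\sum\chi_l=0$ implies $1+\sum x_l=4c$. Therefore
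\begin{equation}\label{eq:Theta}
4(Q-\sqrt\Pi)\ge\Theta:=\sum_lK_lv_l+\frac4{\sqrt3}D-\frac\omega2v_0v_1,\qquad K_l=\frac c{c_l^2}-x_l .
\end{equation}
It also implies $1-\sum t_mt_n=1/c$ and $c(1-t_mt_n)=c_l^2$, from which
\[
K_l=c\,(t_l-t_m)(t_l-t_n).
\]
So $K_0$, $K_2$ and $K_1+K_2=c(t_1-t_2)^2$ are nonnegative. They are the coefficients in
\begin{equation}\label{eq:abel}
\textstyle\sum K_lv_l=K_0v_0+(K_1+K_2)v_1+K_2(v_2-v_1).
\end{equation}

Set $a=-\chi_2/2\in[0,\pi/3]$ and $b=(\chi_0-\chi_1)/2\in[0,\pi/2]$. Then
\[
\frac1\omega=\frac12+\frac{\cos b}{2\cos a}\in\Big[\cos b,\frac32\Big],\qquad K_2=\frac1\omega-\cos2a,\qquad K_0+K_1=\omega\sin^2b .
\]
Consequently $\omega\ge\frac23$ and
\begin{equation}\label{eq:K}
K:=K_0+K_1+K_2=\omega(\omega^{-2}+\sin^2b)-\cos2a\ge\omega-\cos2a .
\end{equation}

\noindent{\sc Step 2: Case (I).} Here $a<\pi/6$, so $\omega>\frac23$. By \eqref{eq:abel}, $\sum K_lv_l\ge Kv_0$. Since $\Delta_0/2\le\delta_1\le\pi/3$ we have $v_0\le2\sigma_1^2\le2\sigma_0\sigma_1$. Therefore
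\[
\frac4{\sqrt3}D\ge\frac2{\sqrt3}\sin\Big(\frac\pi3-2a\Big)v_0=\Big(\cos2a-\frac{\sin2a}{\sqrt3}\Big)v_0 .
\]
Also $v_1\le v_2\le2\sin^2(\pi/3-a)$ by \eqref{eq:range}. With \eqref{eq:K} these give
\[
\Theta\ge v_0\Big[\omega\cos^2\Big(\frac\pi3-a\Big)-\frac{\sin2a}{\sqrt3}\Big].
\]
The bracket is positive, because $\cos^2(\frac\pi3-a)=\frac14(\cos a+\sqrt3\sin a)^2\ge\frac{\sqrt3}2\sin2a$. Thus \eqref{eq:hex} holds, and equality forces $v_0=0$, hence $\delta=0$.
\medskip

\noindent{\sc Step 3: Case (II).} Here $2a=\pi/3+\rho$, so $\cos2a\le\frac12\le\frac34\omega$ and $K\ge\omega/4$. As $v_0,v_1\le\frac12$,
\begin{equation}\label{eq:II}
K_0v_0+(K_1+K_2)v_1-\frac\omega2v_0v_1\ge K_0v_0(1-2v_1)+(K_1+K_2)v_1(1-2v_0)\ge0 .
\end{equation}
It remains to show that the last term of \eqref{eq:abel} is at least $\frac4{\sqrt3}|D|$. We have
\[
v_2-v_1=2\sin\Big(\delta_0+\frac{\Delta_0}2\Big)\sin\frac{\delta_1+|\delta_2|}2\ge\sigma_0(\sigma_1+|\sigma_2|).
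\]
Taking the geometric mean of the two expressions $|D|=\sigma_0\sigma_1\sin\rho=\sigma_0|\sigma_2|\sin\tau_1$, we get
\[
4|D|\le\sigma_0(\sigma_1+|\sigma_2|)(\sin\rho+\sin\tau_1)\le(v_2-v_1)(\sin\rho+\sin\tau_1).
\]
So it suffices to prove $\sqrt3K_2\ge\sin\rho+\sin\tau_1$. Since $2\cos a\le\sqrt3$,
\[
\sqrt3K_2\ge\cos b+\sqrt3\sin^2\frac\rho2+\frac32\sin\rho,\qquad\text{while}\qquad\sin\tau_1=\cos\Big(b-\frac\rho2\Big)\le\cos b+\sin\frac\rho2 .
\]
Hence $\sqrt3K_2-\sin\rho-\sin\tau_1\ge\sin\frac\rho2\,\big(\sqrt3\sin\frac\rho2+\cos\frac\rho2-1\big)\ge0$. This proves \eqref{eq:hex}.

Finally, suppose that equality holds in case (II), that $Q>3/8$, and that $\delta\neq0$. If $\tau_0=\pi$ then $Q=\sqrt\Pi\le c\le3/8$, so we must have $\tau_0<\pi$. Then $t_1>t_2$ and $\delta_0,\delta_1>0$, whence $v_0<v_2\le\frac12$. Equality in \eqref{eq:II} gives first $v_1=0$ and then $K_0v_0=0$. If $K_0=0$, then $\chi_0=\chi_1$ and $\delta_0=\delta_1$, so $v_0=v_1$. Thus $v_0=0$ in any event. Equality in \eqref{eq:amgm} now gives $v_2=0$, a contradiction.
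\end{proof}

\subsection{The quadratic law}

For $h(\psi)=\psi^2$ we let the three holes around each triangle share their energy. Fix $q\in[0.96^2,1]$ and put
\[
\Psi=2\arccos\sqrt q,\qquad P=\frac\Psi{\sin\Psi}\in[1,1.06],\qquad r(t)=t^2-2P(1-\cos t),
\]
with $P=1$ when $q=1$. From $r'(t)=2(t-P\sin t)$ we see that $r_0:=\min_\R r=r(\Psi)\le0$. Define
\[
N(s,t)=\min\Big\{0,\ \tfrac14r(s)+\tfrac14r(t)+\tfrac12r(s+t)\Big\}\ge r_0 .
\]

\begin{lemma}\label{lem:quad}
(a) For all real $p_1,p_2,p_3$, \ $N(-p_1,p_2)+N(-p_2,p_3)+N(-p_3,p_1)\ge2r_0$.

\noindent(b) For all $\psi\in\mathcal K$, \ $X:=\sum_k\psi_k^2-16P(1-Q)\ge\sum_kN(\psi_{k-1},\psi_k)$.
\end{lemma}

\begin{proof}
(a) This is clear if one of the three terms vanishes. Otherwise, with $p_4=0$, the sum equals
\[
\frac12\sum_{j<k}r(p_j-p_k)=8\Big[s^2-P\Big(1-\Big|\frac14\sum_je^{ip_j}\Big|^2\Big)\Big],
\]
where $s^2$ is the variance of $p_1,\dots,p_4$. If $s\ge\pi/2$ this is at least $2r(\pi)$. If $s<\pi/2$, each $p_j$ is within $\pi$ of the mean. Since $\cos\sqrt t$ is convex on $[0,\pi^2]$, Jensen's inequality gives $|\frac14\sum e^{ip_j}|\ge\cos s$. The sum is then at least $2r(2s)$.

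(b) By \eqref{eq:Q}, $X=\sum r(\psi_k)+\frac{16P}{\sqrt3}D$. We use the identity
\[
r(\chi+\Delta)+r(\chi-\Delta)=2r(\chi)+2\Delta^2-4P\cos\chi\,(1-\cos\Delta).
\]
Up to sign, the six numbers $\psi_{k-1}+\psi_k$ are $\chi_l\pm(\delta_m-\delta_n)$. Therefore
\[
X-\frac12\sum_k\big[r(\psi_k)+r(\psi_{k-1}+\psi_k)\big]=4\sum_l\Big[\delta_m\delta_n-P\sigma_m\sigma_n\Big(x_l-\frac{4\sin\tau_l}{3\sqrt3}\Big)\Big].
\]
The inner parenthesis equals $\frac12\cos\tau_l+\frac1{6\sqrt3}\sin\tau_l<0.51$. In case (I) we have $\delta_m\delta_n\ge\sigma_m\sigma_n\ge0$, so the right side is nonnegative and (b) follows.

In case (II) we show that $X\ge0$. We have
\[
X=2\sum r(\chi_l)+\Big[\sum(2\Delta_l^2-4Px_lv_l)-\frac{16P}{\sqrt3}|D|\Big].
\]
Here $\Delta_l^2\ge2v_l$ and $|D|\le\frac12v_2\sin\rho$, while $x_2+\frac2{\sqrt3}\sin\rho=\frac12\cos\rho+\frac1{2\sqrt3}\sin\rho\le\frac1{\sqrt3}$. So the bracket is at least
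\[
4\big[(1-P)(v_0+v_1)+(1-P/\sqrt3)v_2\big]\ge4v_2\,(3-2P-P/\sqrt3)\ge0 .
\]
Next, $S=\sum\chi_l^2\ge\frac32\chi_2^2>1.64$ and $\sum\chi_l^4=S^2/2$. On $|t|\le2\pi/3$, Taylor's formula gives $2(1-\cos t)\le t^2-0.07t^4$. Hence $\sum2(1-x_l)\le S(1-0.035S)\le0.943S$, and $\sum r(\chi_l)\ge0$ because $0.943P<1$.
\end{proof}

\section{The lower bounds and the selection of the herringbone}\label{sec:lower}

\begin{proof}[Proof of assertion (i) in Theorems \ref{thm:gamma} and \ref{thm:quad}]
Passing to a subsequence, we may assume that $F^\e(u^\e)$ is bounded. Then $u^\e$ is admissible and $E^\e(u^\e)\to0$.
\medskip

\noindent{\sc Step 1: The limit is a soft mode.} This is known from \cite{LK2}, but it is quickly seen. The triangles keep their orientation, so $\operatorname{dist}(G^\e,SO(2))\to0$ in $L^1_{\rm loc}(\Omega)$. By \eqref{eq:avg}, $\nabla f$ takes values in the convex hull of $SO(2)$. Thus $f$ is holomorphic and $q:=|f'|^2\le1$.
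\medskip

\noindent{\sc Step 2: Rounding the holes.} For a hole $H$, let $y_H$ be its center, $\e^2A_H$ its deformed area, and $e_H$ the sum of the squared strains in its star. Let $\tilde\psi^H$ be a point of $\mathcal K$ nearest to $\psi^H$. We claim that for each $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{eq:round}
|\psi^H-\tilde\psi^H|+|A_H-A(\tilde\psi^H)|\le\eta+C_\eta e_H .
\end{equation}
Indeed, the left side is at most $C(1+e_H)$. Along any sequence of holes with $e_H\to0$, the rescaled triangles become equilateral with unit sides. Definition \ref{def:adm} then gives $\sum\psi_k^H=0$ and $|\psi^H_k|\le2\pi/3+o(1)$. So all limit points of $\psi^H$ lie in $\mathcal K$, and the left side tends to zero. This proves the claim.

Call a family $a_H$ \emph{negligible} if $\e^2\sum_H|a_H|\to0$. Since $\e^2\sum e_H\le3E^\e(u^\e)$, the left side of \eqref{eq:round} is negligible. At a node shared by holes $H$ and $H'$, the four angles add up to a positive multiple of $2\pi$, and by Definition \ref{def:adm}(b) this multiple is $2\pi$. Hence
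\begin{equation}\label{eq:opposite}
\tilde\psi^H_k+\tilde\psi^{H'}_{k'}\quad\text{is negligible},
\end{equation}
where $k$ and $k'$ label the shared node.
\medskip

\noindent{\sc Step 3: The average of $Q$.} For $\varphi\in C_c(\Omega)$ write $\langle a_H\rangle_\varphi=2\sqrt3\,\e^2\sum_H\varphi(y_H)a_H$, so that $\langle1\rangle_\varphi\to\int\varphi$. Weak convergence in $H^1$ implies $\det\nabla u^\e\to q$ in distributions. These determinants are bounded in $L^1$, so we may freeze $\varphi$ on each face of the lattice. There are two triangles per hole, and their rescaled areas are $\sqrt3/4$ up to a negligible error. Therefore
\[
\Big\langle\frac{A_H+\sqrt3/2}{2\sqrt3}\Big\rangle_\varphi\to\int_\Omega\varphi\,q\,dx .
\]
Since $A_H\ge0$ we obtain $q\ge\frac14$, that is, $f\in\mathcal S$. This already settles the case $h=0$. Lemma \ref{lem:area}, \eqref{eq:round} and \eqref{eq:opposite} now give
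\begin{equation}\label{eq:Qavg}
\langle Q(\tilde\psi^H)-q(y_H)\rangle_\varphi\to0\qquad\text{for every }\varphi\in C_c(\Omega).
\end{equation}
From now on $0\le\varphi\le1$. Since $h$ is nonnegative and continuous,
\begin{equation}\label{eq:Blower}
B^\e(u^\e)\ge\frac14\Big\langle\sum_kh(\tilde\psi^H_k)\Big\rangle_\varphi+o(1).
\end{equation}

\noindent{\sc Step 4: The logarithmic law.} For $\psi\in\mathcal K$ and $q\in[\frac14,1]$ we have
\[
\sum_kh(\psi_k)=-16\log q-\frac{16}q(Q-q)+16\,Y(\psi,q),\qquad Y=\log\frac Q{\sqrt\Pi}+\Big(\frac Qq-1-\log\frac Qq\Big).
\]
Both terms of $Y$ are nonnegative, the first by Proposition \ref{prop:hex}. We apply \eqref{eq:Qavg} with the test function $\varphi/q$ and note that $-4\log q=h(\Psi)$. This yields
\begin{equation}\label{eq:excess}
B^\e(u^\e)\ge\int_\Omega\varphi\,h(\Psi)\,dx+4\big\langle Y(\tilde\psi^H,q(y_H))\big\rangle_\varphi+o(1).
\end{equation}
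Dropping $Y$ and letting $\varphi\uparrow1$ proves (i).
\medskip

\noindent{\sc Step 5: The quadratic law.} Suppose $q\ge0.96^2$ in $\Omega$. Then $P$ and $r_0$ are continuous functions on $\Omega$. Apply Lemma \ref{lem:quad}(b) to each $\tilde\psi^H$ with $q=q(y_H)$, and assign the term $N(\tilde\psi^H_{k-1},\tilde\psi^H_k)$ to the triangle that carries side $k$ of $H$. Each triangle receives three terms. Each of its vertices is the end of one of the three sides and the beginning of another. By \eqref{eq:opposite} and uniform continuity, the three terms therefore have the form considered in Lemma \ref{lem:quad}(a), up to a negligible error. As there are two triangles per hole, \eqref{eq:Qavg} gives
\[
\liminf\Big\langle\sum_k(\tilde\psi^H_k)^2\Big\rangle_\varphi\ge\int_\Omega\varphi\,\big[16P(1-q)+4r_0\big]\,dx=4\int_\Omega\varphi\,\Psi^2\,dx .
\]
We conclude by using \eqref{eq:Blower} and letting $\varphi\uparrow1$.
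\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
By \eqref{eq:excess}, $4\limsup\langle Y\rangle_\varphi\le\int(1-\varphi)h(\Psi)$. The left side increases with $\varphi$, so it is zero for every $\varphi$. Fix a compact subset of $\{q>3/8\}$. Outside a set of $o(\e^{-2})$ holes centered there, $Y$ and $e_H$ tend uniformly to zero on the hole and on its six neighbors. Consider any limit of such patches of seven holes. Its triangles are rigid, and by Proposition \ref{prop:hex} its holes are centrally symmetric with a common value $Q=q$. It suffices to show that the central hole has the form \eqref{eq:herr}.

Let $z_1,z_2,z_3,z_1,z_2,z_3$ be the rotations of its six triangles, viewed as unit complex numbers. Each of these triangles has one further neighbor. Two consecutive such neighbors lie on opposite sides of an adjacent hole, so all six have the same rotation $z_4$. Thus every triple from $z_1,\dots,z_4$ occurs as the set of rotations of a hole in the patch.

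For a centrally symmetric hole, the squared modulus of the sum of its three rotations is $3+2\sum x_l=1+8Q$. With $Z=\sum z_j$ we deduce that $|Z-z_j|^2=1+8q$ for all four $j$. Hence $Z\ne0$, and $\operatorname{Re}(\overline Zz_j)$ is positive and independent of $j$. It follows that $z_j=e^{\pm i\theta}Z/|Z|$ for some $\theta\in[0,\pi/2)$, and each sign occurs twice unless $\theta=0$. Then $|Z-z_j|^2=1+8\cos^2\theta$, so $2\theta=\Psi$. This is \eqref{eq:herr}.
\end{proof}

\section{Energy-free deformations}\label{sec:exact}

We now prove Theorem \ref{thm:exact}. It contains assertion (ii) of Theorems \ref{thm:gamma} and \ref{thm:quad} for $f\in\mathcal S$. For $f\notin\mathcal S$, assertion (ii) follows from (i), applied to any sequence of deformations converging weakly to $f$.

The unknowns are the rotations $z_n\in\C$, $|z_n|=1$, of the triangles. In the notation \eqref{eq:nk}, the hole with index $n$ closes up exactly when
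\begin{equation}\label{eq:closure}
R_n(z):=\sum_{k=0}^5\zeta^kz_{n_k}=0 .
\end{equation}
In Steps 1--4 below we assume that $f$ is holomorphic on a simply connected open set $U\supset\overline\Omega$, with $0<|f'|<1$ there. Choose a simply connected open set $\Omega'$ with $\overline\Omega\subset\Omega'\Subset U$, and a compact neighborhood $\Sigma\subset U$ of $\overline{\Omega'}$. Let $I_\e$ be the set of indices of holes with $\e y_n\in\Sigma$. For $0<|w|<1$ put
\[
Z_m(w)=w\Big(1+i(-1)^m\sqrt{|w|^{-2}-1}\Big).
\]
Then $|Z_m|=1$, $Z_0+Z_1=2w$, and $Z_m(f')=e^{i(-1)^m\Psi/2}f'/|f'|$. The following result is proved in the appendix.

\begin{proposition}\label{prop:linear}
Suppose $z^0_n=Z_m(f'(\e y_n))+O(\e)$, uniformly on the triangles of the holes in $I_\e$. For small $\e$, the real-linear map
\[
\mathcal L:\ell^2(\Z^2;\R)\to\ell^2(I_\e;\C),\qquad(\mathcal L\xi)_n=i\sum_k\zeta^kz^0_{n_k}\xi_{n_k},
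\]
has a right inverse of norm at most $C/\e$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
{\sc Step 1: An approximate solution.} For smooth complex functions $w,s$ on $U$, consider
\[
z_n=Z_m\big(w(\e y_n)+(-1)^\ell\e\,s(\e y_n)\big).
\]
Then $R_n(z)$ is the value, at the center of the scaled hole, of one of two smooth functions $R^\ell(\,\cdot\,;\e)$, according to the parity of $\ell$. These vanish at $\e=0$ whatever $w$ and $s$ are, because $\zeta+\zeta^5=1$ and $\zeta^2+\zeta^4=-1$. Taylor expansion gives
\[
R^\ell=\e\big[4(-1)^\ell s+\mathcal N^\ell(w)\big]+O(\e^2),\qquad\mathcal N^\ell(w)=\sum_k\zeta^k(d_k\partial+\overline{d_k}\,\bar\partial)Z_{m_k}(w),
\]
where $d_k=y_{n_k}-y_n-i\frac{\sqrt3}2$ and $m_k$ is the first component of $n_k$. One computes $\sum\zeta^kd_k=0$ and $\sum\zeta^k\overline{d_k}=4\sqrt3\,i$. The two kinds of hole have opposite parities of $m_k$, so
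\[
\mathcal N^0(w)+\mathcal N^1(w)=8\sqrt3\,i\,\bar\partial w .
\]
Thus $w=f'$ and $s=-\frac14\mathcal N^0(f')$ make both residuals $O(\e^2)$.

Suppose $w$ and $s$ are polynomials in $\e$ with these leading terms, and that $R^\ell=\e^{j+1}g^\ell+O(\e^{j+2})$ locally uniformly, for some $j\ge1$. Adding $\e^j(w_j,s_j)$ to $(w,s)$ adds $4(-1)^\ell s_j+D\mathcal N^\ell(f')w_j$ to $g^\ell$. The equation $8\sqrt3\,i\,\bar\partial w_j=-g^0-g^1$ has a smooth solution on $U$. Given $w_j$, a suitable $s_j$ removes both $g^0$ and $g^1$. After three such steps we have unit complex numbers $z^0_n=Z_m(f'(\e y_n))+O(\e)$ with $R_n(z^0)=O(\e^5)$ on $I_\e$. Hence $\|R(z^0)\|_{\ell^2}\le C\e^4$.
\medskip

\noindent{\sc Step 2: An exact solution.} Write $R(z^0e^{i\xi})=R(z^0)+\mathcal L\xi+\mathcal M(\xi)$. Since $\|\xi\|_{\ell^\infty}\le\|\xi\|_{\ell^2}$, we have
\[
\|\mathcal M(\xi)-\mathcal M(\xi')\|\le C(\|\xi\|+\|\xi'\|)\,\|\xi-\xi'\|
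\]
in $\ell^2$. Let $\mathcal G$ be the right inverse from Proposition \ref{prop:linear}. On the ball $\|\xi\|\le\e^2$, the map $\xi\mapsto-\mathcal G(R(z^0)+\mathcal M(\xi))$ has size $O(\e^3)$ and Lipschitz constant $O(\e)$. It therefore has a fixed point, and $z=z^0e^{i\xi}$ solves \eqref{eq:closure} for all $n\in I_\e$.
\medskip

\noindent{\sc Step 3: The deformation.} Rotate the sides of $\e T_n$ by $z_n$. By \eqref{eq:closure} this defines a piecewise affine map on each triangle and each hole, up to a translation. The gradients of these maps have matching tangential components. Since $\Omega'$ is simply connected, they form the gradient of an energy-free deformation $u^\e$, which we normalize to agree with $f$ at one point of $\Omega$. Energy-free deformations are uniformly Lipschitz. Since $G^\e\rightharpoonup\frac12(Z_0+Z_1)(f')=f'$, it follows from \eqref{eq:avg} that $u^\e\to f$ uniformly on $\Omega$.
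\medskip

\noindent{\sc Step 4: Admissibility and bending energy.} Suppose in addition that $|f'|>\frac12$ on $U$, so that $\Psi<2\pi/3$. Up to congruence and an error $O(\e)$, each rescaled hole is the hexagon with sides
\[
e^{i\Psi},\ \zeta,\ \zeta^2,\ -e^{i\Psi},\ -\zeta,\ -\zeta^2 .
\]
Cutting off the two corners with exterior angle $\pi/3+\Psi$ leaves a parallelogram with sides $\zeta$ and $\zeta^2-e^{i\Psi}$. Its signed area is $\sin\frac\pi3-\sin(\Psi-\frac\pi3)>0$. The two corner triangles are positively oriented and are attached to opposite sides of the parallelogram. So the hexagon is simple and counterclockwise, and its interior angles are at most $2\pi/3+\Psi<4\pi/3$. These properties are open, so $u^\e$ is admissible for small $\e$. Each $\psi^H$ is within $O(\e)$ of a shift of \eqref{eq:herr}, and therefore $B^\e(u^\e)\to\int_\Omega h(\Psi)\,dx$.
\medskip

\noindent{\sc Step 5: Density.} Let $f$ be as in the theorem, and write $f'=e^g$. Choose Jordan domains $U_j\supset\overline\Omega$ decreasing to $\overline\Omega$. Let $\Phi_j:U_j\to\Omega$ be the conformal bijection that fixes a given point of $\Omega$ and has positive derivative there. By Carath\'eodory's kernel theorem \cite[Section 1.4]{Pom}, $\Phi_j\to\mathrm{id}$ locally uniformly in $\Omega$. Define $f_j$ on $U_j$, agreeing with $f$ at the given point, by
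\[
f_j'=\exp\Big[\Big(1-\frac1j\Big)g\circ\Phi_j+\frac1j\log\frac34\Big].
\]
Then $0<|f_j'|<1$, and $|f_j'|>\frac12$ if $f\in\mathcal S$. Moreover $f_j'\to f'$ boundedly and pointwise in $\Omega$. So $f_j\to f$ uniformly, and $F(f_j)\to F(f)$ if $f\in\mathcal S$. Apply Steps 1--4 to each $f_j$ and take a diagonal sequence. It is uniformly Lipschitz, so it also converges weakly in $H^1(\Omega)$.
\end{proof}

\section{Conclusions and open questions}\label{sec:end}

A Kagome sheet with weak hinges behaves, at leading order, like a material that is constrained to deform conformally and whose energy depends only on the local compression. In contrast to the models for Rotating Squares, the ratio $\kappa_\e/\e^2$ plays no role, so the limit has no intrinsic length. Although there are infinitely many mechanisms, one explicit family attains the minimal bending energy.

Three questions remain. First, for the quadratic law we have the upper bound on all of $\mathcal S$, but the matching lower bound only for $|f'|\ge0.96$. That threshold comes from our treatment of re-entrant holes in Lemma \ref{lem:quad}, and we do not expect it to be sharp. Second, when triangles may overlap, as in \cite{LK2}, a soft mode can have critical points. Theorem \ref{thm:exact} does not cover these; they do not occur in $\mathcal S$. Third, we have excluded only local interpenetration. Excluding it globally should further restrict $\mathcal S$ to univalent maps.

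\appendix
\section{Proof of Proposition \ref{prop:linear}}

We prove a weighted lower bound for the adjoint of $\mathcal L$. The two scalar estimates in Step 4 are lattice versions of classical ones for operators of real principal type and for $\bar\partial$; see \cite[Chapter VIII]{Hor}. Norms are those of $\ell^2(\Z^2)$. In this appendix the slow variable is $x=\e n$, and we regard $\Sigma$ and $\Psi$ as given in this variable. We modify $\Psi$ outside $\Sigma$ so that it is smooth on $\R^2$, constant outside a compact set, and has values in $(0,\pi)$.
\medskip

\noindent{\sc Step 1: A system with slowly varying coefficients.} Define
\[
(\sD_ju)_n=\tfrac12(u_{n+\mathbf e_j}-u_{n-\mathbf e_j}),\qquad(\sM_ju)_n=\tfrac12(u_{n+\mathbf e_j}+u_{n-\mathbf e_j}).
\]
At sites $n=(m,\ell)$ with $m+\ell$ even, introduce new unknowns by $\xi_{m,\ell}=\alpha_n+\beta_n$ and $\xi_{m,\ell+1}=\alpha_n-\beta_n$. Put $p=\sD_2\alpha+\sM_2\beta$. Up to errors $O(\e)$ in the coefficients,
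\begin{align*}
\frac{(\mathcal L\xi)_n}{2iZ_{m+1}(f')}&=\tfrac12\Big[e^{i(-1)^m\Psi}(\xi_{n_0}-\xi_{n_3})+\zeta(\xi_{n_1}-\xi_{n_4})+\zeta^2(\xi_{n_2}-\xi_{n_5})\Big]\\
&=\sM_1\beta+i\sqrt3\,\sD_1\alpha-e^{i(-1)^m\Psi}p .
\end{align*}
Taking imaginary and real parts, we may thus replace $\mathcal L$ by the restriction to $I_\e$ of $\mathcal L_0+\e\mathcal L_1$. Here $\mathcal L_1$ has finite range and bounded coefficients, and
\[
\mathcal L_0(\alpha,\beta)=\big(\sqrt3\,\sD_1\alpha-(-1)^m\sin\Psi\;p,\ \ \sM_1\beta-\cos\Psi\;p\big).
\]
We let $\mathcal L_0$ act on functions on all of $\Z^2$; it exchanges the even and odd sublattices.

To remove the factor $(-1)^m$, let $\alpha$ and $\beta$ take values in $\C^2$ and set
\[
\mathcal P(\alpha,\beta)=\big(\sqrt3\,\sD_1\alpha-\sin\Psi\,\sJ p,\ \ \sM_1\beta-\cos\Psi\,\sZ p\big),\qquad\sJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\sZ=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
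\]
With $\iota_\pm(a_0,a_1)=a_0\pm(-1)^ma_1$ acting on each block, we have $\mathcal L_0\iota_+=\iota_-\mathcal P$.

Fix a smooth function $W(x_1)$ such that $W'\ge1$, all derivatives of $W$ are bounded, and $W''=1$ on $\Sigma$. We shall prove that for large $\gamma$, for $\e\le\gamma^{-2}$, and for $u$ supported in $\{\e n\in\Sigma\}$,
\begin{equation}\label{eq:carleman}
\sqrt\gamma\,\e\,\|e^{\gamma W}u\|\le C\|e^{\gamma W}\mathcal P^*u\| .
\end{equation}
Here and below, constants are independent of $\gamma$ and $\e$.

This implies the proposition. Indeed, $\iota_+^*\mathcal L_0^*=\mathcal P^*\iota_-^*$, and $\iota_\pm^*$ multiply pointwise norms by $\sqrt2$. So \eqref{eq:carleman} holds for $\mathcal L_0^*$. The weighted norm of $\mathcal L_1^*$ is bounded independently of $\gamma$, so for large $\gamma$ it also holds for $(\mathcal L_0+\e\mathcal L_1)^*$. Fix such a $\gamma$. The weight is then bounded above and below near $\Sigma$, and we obtain $\e\|u\|\le C\|\mathcal L^*u\|$ on $\ell^2(I_\e)$. Thus $\mathcal L^*(\mathcal L\mathcal L^*)^{-1}$ is the required right inverse.
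\medskip

\noindent{\sc Step 2: Symbols.} A \emph{symbol} is a smooth matrix function $a(x,k)=\sum_{j\in\Z^2}a_j(x)e^{ij\cdot k}$ that is bounded together with all its derivatives. Put $(\Op(a)u)_n=\sum_ja_j(\e n)u_{n+j}$, and abbreviate $s_j=\sin k_j$, $c_j=\cos k_j$. The $a_j$ and their derivatives decay rapidly in $j$. So $\Op(a)$ is bounded, and Taylor's formula gives, in operator norm,
\begin{equation}\label{eq:calc}
\begin{gathered}
\Op(a)\Op(b)=\Op(ab)+O(\e),\qquad\Op(a)^*=\Op(a^*)+O(\e),\\
[\sD_1,\Op(a)]=\e\Op(c_1\partial_{x_1}a)+O(\e^2).
\end{gathered}
\end{equation}
We have $\mathcal P=\Op(\sP)$ with
\[
\sP=\begin{pmatrix}i(\sqrt3s_1-s_2\sin\Psi\,\sJ)&-c_2\sin\Psi\,\sJ\\-is_2\cos\Psi\,\sZ&c_1-c_2\cos\Psi\,\sZ\end{pmatrix}.
\]

Where $s_1\ne0$, the upper left block is invertible. With $\nu=s_2\sin\Psi/(\sqrt3s_1)$, its Schur complement is
\[
c_1-c_2\cos\Psi\,\sZ(1-\nu\sJ)^{-1}=c_1-\frac{c_2\cos\Psi}{1+\nu^2}\begin{pmatrix}1&\nu\\\nu&-1\end{pmatrix}.
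\]
A rotation by $\frac12\arctan\nu$ diagonalizes this matrix. Its eigenvalues, multiplied by $\sqrt{1+\nu^2}$, are
\begin{equation}\label{eq:hyp}
q_\pm=c_1\sqrt{1+\nu^2}\pm c_2\cos\Psi,\qquad\text{with}\qquad\partial_{k_1}q_\pm=-s_1\sqrt{1+\nu^2}-\frac{c_1^2\nu^2}{s_1\sqrt{1+\nu^2}}\ne0 .
\end{equation}

Where $|c_1|>\sup|\cos\Psi|$, the lower right block is invertible. Its Schur complement is
\[
i\big[\sqrt3s_1-s_2\sin\Psi\,\sJ\diag(g_1,g_2)\big],\qquad g_{1,2}=\frac{c_1}{c_1\mp c_2\cos\Psi}>0 .
\]
This has the smooth eigenvectors $(\sqrt{g_2},\pm i\sqrt{g_1})$. Its eigenvalues, divided by $i$, are
\begin{equation}\label{eq:ell}
q_\pm=\sqrt3s_1\pm igs_2,\qquad g=\frac{|c_1|\sin\Psi}{(c_1^2-c_2^2\cos^2\Psi)^{1/2}} .
\end{equation}
Note that $g=1$, for every $x$, at the points where $s_1=s_2=0$.

These regions cover the $k_1$-circle by four arcs. Over each arc we have a factorization $\sP^*=\mathsf A\diag(1,1,q_+,q_-)\mathsf B$ with $\mathsf A$ and $\mathsf B$ smooth and invertible.
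\medskip

\noindent{\sc Step 3: Reduction to scalar estimates.} For a symbol $a$ let $a_\gamma=a+i\e\gamma W'\partial_{k_1}a$. Since $\e^2\gamma^2\le\e$,
\[
\Op(a_\gamma)\Op(b_\gamma)=\Op((ab)_\gamma)+O(\e),\qquad e^{\gamma W}\mathcal P^*e^{-\gamma W}=\Op((\sP^*)_\gamma)+O(\e).
\]
Replacing $u$ by $e^{-\gamma W}u$, we see that \eqref{eq:carleman} follows for large $\gamma$ from
\begin{equation}\label{eq:goal}
\sqrt\gamma\,\e\|u\|\le C\mathcal R,\qquad\mathcal R:=\|\Op((\sP^*)_\gamma)u\|+\e\|u\| .
\end{equation}
Take a partition of unity in $k_1$ subordinate to the arcs, and let $\chi$ be one of its members. Extend $q_\pm$ from a neighborhood of the support of $\chi$ to symbols. In case \eqref{eq:hyp} we keep them real. In case \eqref{eq:ell} we keep their form, interpolating $g$ to the constant $1$.

The factorization shows that each component $v$ of $V=\Op((\chi\mathsf B)_\gamma)u$ satisfies
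\[
\|v\|\le C\|u\|,\qquad\|\Op(q_\gamma)v\|\le C\mathcal R,
\]
for the corresponding $q\in\{1,q_+,q_-\}$. Also $\|\Op(\chi)u\|\le C\|V\|+C\e\gamma\|u\|$. So \eqref{eq:goal} will follow by summing over the partition, once we show that
\begin{equation}\label{eq:scalar}
\gamma\e^2\|v\|^2\le C\mathcal R^2 .
\end{equation}
This is obvious when $q=1$.
\medskip

\noindent{\sc Step 4: The scalar estimates.} Let $q$ be as in \eqref{eq:hyp}. Choose a real symbol $b$, bounded away from zero, with $b^2=W'|\partial_{k_1}q|$ near the support of $\chi$. Since $q$ is real and $\partial_{k_1}q$ has one sign on the arc, \eqref{eq:calc} gives
\[
|\operatorname{Im}\langle\Op(q_\gamma)v,v\rangle|\ge\e\gamma\|\Op(b)v\|^2-C\e\|u\|^2 .
\]
For small $\e$ we have $\|v\|\le C\|\Op(b)v\|$. Hence $\e\gamma\|v\|^2\le C\mathcal R\|u\|$, which implies \eqref{eq:scalar}.

Now let $q$ be as in \eqref{eq:ell}. Let $\mathcal A=-i\sqrt3\,\sD_1$, let $\mathcal B$ be the self-adjoint part of $\Op(\pm gs_2+\sqrt3\e\gamma W'c_1)$, and put $S^2=\|\mathcal Av\|^2+\|\mathcal Bv\|^2$. Since $g$ is bounded away from zero,
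\begin{equation}\label{eq:grad}
\|\sD_1v\|+\|\sD_2v\|\le C(S+\e\gamma\|v\|).
\end{equation}
We have $\Op(q_\gamma)=\mathcal A+i\mathcal B+O(\e\gamma)\sD_2+O(\e)$. Therefore
\begin{equation}\label{eq:square}
S^2+\langle i[\mathcal A,\mathcal B]v,v\rangle=\|(\mathcal A+i\mathcal B)v\|^2\le C\mathcal R^2+C\e S^2 .
\end{equation}
By \eqref{eq:calc}, the commutator term equals
\[
3\e^2\gamma\operatorname{Re}\langle\Op(W''c_1^2)v,v\rangle\pm\sqrt3\,\e\operatorname{Re}\langle\Op(c_1s_2\partial_{x_1}g)v,v\rangle+O(\e^2)\|v\|^2 .
\]
Since $W''=1$ on the support of $u$, we have $\|(W''-1)v\|\le C\e\|u\|$. So the first of these terms is at least
\[
3\e^2\gamma\big(\|v\|^2-\|\sD_1v\|^2\big)-C\e^2\|u\|^2 .
\]
The symbol $\partial_{x_1}g$ vanishes where $s_1=s_2=0$, so it has the form $s_1a+s_2a'$ with symbols $a,a'$. By \eqref{eq:calc} and \eqref{eq:grad}, the second term is then bounded in modulus by $C\e S^2+C\e^2\|u\|^2$. Substituting into \eqref{eq:square}, we obtain
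\[
S^2+3\e^2\gamma\|v\|^2\le C\mathcal R^2+C\e S^2 .
\]
For small $\e$ the last term is absorbed on the left. This proves \eqref{eq:scalar}, and with it Proposition \ref{prop:linear}. \qed

\end{document}
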